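\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{exa}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1}\\}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal isoperimetric bounds for the spectrum]{Optimal isoperimetric bounds for the spectrum of a compact hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest possible $k$-th eigenvalue of a Euclidean hypersurface with given enclosed volume and bounded isoperimetric ratio is determined up to absolute constants. Its exact asymptotics for large ratio are found, uniformly in $k$. The Reilly--Chavel inequality is extended, up to an absolute factor, to all eigenvalues in all Cartan--Hadamard manifolds.
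\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed Riemannian manifold of dimension $n\ge2$, with Laplace eigenvalues
$$0=\lambda_1(\Sigma)\le\lambda_2(\Sigma)\le\cdots\nearrow\infty.$$
They admit no upper bound in terms of the volume $|\Sigma|$ alone, not even for hypersurfaces of $\R^{n+1}$ \cite[Theorem 1.4]{cde}. If $\Sigma$ bounds a domain $\Omega$, however, they are controlled by the isoperimetric ratio
$$I(\Omega)=|\Sigma|/|\Omega|^{n/(n+1)}.$$
Throughout, domains are bounded and have smooth boundary, $\omega_n$ is the volume of the unit ball of $\R^n$, and $\sigma_n=|\bbS^n|$.

\medskip
The first result of this kind is due to Reilly \cite{reilly} in $\R^{n+1}$ and to Chavel \cite{chavel} in Cartan--Hadamard manifolds:
\begin{equation}\label{chavel}
\lambda_2(\Sigma)\le \frac n{\rho(\Omega)^2},\qquad\text{where }\ \rho(\Omega)=\frac{(n+1)|\Omega|}{|\Sigma|}.
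\end{equation}
In $\R^{n+1}$ it was sharpened by Wang and Xia \cite{wx}, and extended to the mean of $\lambda_2,\dots,\lambda_{n+2}$ by Fang and Xia \cite{fx}. Colbois, El Soufi and Girouard \cite[Theorem 1.1]{ceg} reached the whole spectrum by proving, for $\Omega\subset\R^{n+1}$, that
\begin{equation}\label{ceg}
\lambda_k(\Sigma)|\Sigma|^{2/n}\le\gamma_n\,I(\Omega)^{1+2/n}k^{2/n}.
\end{equation}
Their method has been carried over to the $p$-Laplacian \cite{cp}, but we know of no published improvement of \eqref{ceg} for general $k$.

\medskip
We shall find the optimal form of \eqref{ceg}. For $\Omega\subset\R^{n+1}$, let $R(\Omega)$ be the radius of a ball $B$ of the same volume, and let $J(\Omega)=I(\Omega)/I(B)\ge1$. Set
$$\lambda_k^*(J)=\sup\{\lambda_k(\partial\Omega)R(\Omega)^2:\ \Omega\subset\R^{n+1},\ J(\Omega)\le J\}.$$
The results of \cite{reilly}, \cite{wx} and \cite{ceg} say respectively that $\lambda_2^*(J)\le nJ^2$, $\lambda_2^*(J)\le nJ$ and $\lambda_k^*(J)\le C_nJk^{2/n}$.

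\begin{thm}\label{eucl}
There are absolute constants $c,C>0$ such that, for all $n\ge2$, $k\ge2$ and $J\ge1$,
$$c\le\frac{\lambda_k^*(J)}{\lambda_k(\bbS^n)+k^{2/n}\log^2J}\le C.$$
\end{thm}

Since $\lambda_k(\bbS^n)\le n^2k^{2/n}$, inequality \eqref{ceg} improves to
$$\lambda_k(\Sigma)|\Sigma|^{2/n}\le\gamma_n'\,I(\Omega)^{2/n}\big(\log I(\Omega)\big)^2k^{2/n}.$$
Lemma \ref{tubes} below, applied to a ball, shows that no function of $I(\Omega)$ of smaller order will do.

\medskip
For large $J$ the exact constant is given by a covering problem. Call \emph{hull} of a finite family of closed balls the complement of the unbounded component of the complement of their union. Define $R_k$ by requiring that $\omega_{n+1}R_k^{n+1}$ be the supremum of the volumes of hulls of $k$ unit balls in $\R^{n+1}$. Let $\theta_n$ be the least density of a covering of $\R^n$ by equal balls.

\begin{thm}\label{sharp}
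Fix $n\ge2$. As $J\to\infty$, uniformly in $k\ge1$,
$$\lambda_{k+1}^*(J)=\big(\tfrac14+o(1)\big)R_k^2\log^2J.$$
If $k$ and $J$ both tend to infinity, at arbitrary rates, then
$$\lambda_k^*(J)\sim\frac14\Big(\frac{\omega_n\,k}{\theta_n\sigma_n}\Big)^{2/n}\log^2J.$$
\end{thm}

For surfaces, Kershner's value $\theta_2=2\pi/\sqrt{27}$ \cite{ker} gives $\lambda_k^*(J)\sim\frac{3\sqrt3}{32\pi}k\log^2J$. The hypersurfaces which approach these bounds have many handles. We do not treat the problem with prescribed topology.

\medskip
The logarithmic bound persists in curved spaces. As in \cite{ceg}, let $I_0(\Omega)$ be the infimum of the isoperimetric ratios of open subsets of $\Omega$.

\begin{thm}\label{ricci}
Let $M$ be a complete manifold of dimension $n+1$ with $\operatorname{Ric}\ge-na^2$, $a\ge0$. Let $\Omega\subset M$ be a domain with boundary $\Sigma$, and put $J=I(\Omega)/I_0(\Omega)$. For all $k\ge1$,
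$$\lambda_k(\Sigma)\le4\big(108n^2+\log^2(8J)\big)\left(a^2+16\Big(\frac{\sigma_nJk}{|\Sigma|}\Big)^{2/n}\right).$$
\end{thm}

In \cite[Theorem 1.2]{ceg} the first factor is linear in $J$. For Cartan--Hadamard manifolds with $\operatorname{Ric}\ge-na^2$, that theorem gives
\begin{equation}\label{cegCH}
\lambda_k(\Sigma)\le A_nI(\Omega)a^2+B_nI(\Omega)^{1+2/n}(k/|\Sigma|)^{2/n}.
\end{equation}
As no lower curvature bound enters \eqref{chavel}, it is asked in \cite{ceg} whether the first term of \eqref{cegCH} is needed. Example \ref{hyper} shows that it is, already in hyperbolic space. Nevertheless, \eqref{chavel} extends to the whole spectrum with no additional hypothesis.

\begin{thm}\label{CH}
There is an absolute constant $C$ such that, for every Cartan--Hadamard manifold $M$ of dimension $n+1\ge3$, every domain $\Omega\subset M$ with boundary $\Sigma$, and all $k\ge1$,
$$\lambda_k(\Sigma)\le C\,\frac{\lambda_k(\bbS^n)}{\rho(\Omega)^2}.$$
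In particular, $\lambda_k(\Sigma)|\Sigma|^{2/n}\le C\,I(\Omega)^{2+2/n}k^{2/n}$. The exponent $2+2/n$ cannot be lowered for any $n\ge2$ and $k\ge2$.
\end{thm}

The covering lemma used in \cite{ceg} is not available without a lower curvature bound, and our arguments have other sources. That a spectral gap forces exponential concentration goes back to Agmon \cite{agmon} and Gromov--Milman \cite{gm}; see \cite{cgy} for higher eigenvalues. Proposition \ref{wells} combines this with IMS localization and with a sum rule as in \cite{hs}. The splitting process in Proposition \ref{split} is modelled on Eldan's stochastic localization \cite{eldan}, and is analysed in the manner of Nash's heat kernel estimate. Proposition \ref{weighted} uses Santal\'o's formula, following Croke \cite{croke}, and the usual monotonicity argument for bounded mean curvature. The examples combine homogenization with many thin tubes (compare \cite{khr}) and the use of the Nash--Kuiper theorem made in \cite{cde}.

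\section{Eigenvalue bounds: general results}

Let $M$ be a complete manifold of dimension $n+1$ with distance $d$, and let $\Omega\subset M$ be a domain with boundary $\Sigma$. Balls and Lipschitz constants refer to $d$, and we write $d_S=d(\cdot,S)$. The letters $c,C$ denote positive absolute constants.

Let $\mu$ be the volume measure of $\Sigma$ divided by $|\Sigma|$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, $\|\cdot\|=\|\cdot\|_2$, and $\E(f)=\int|\nabla f|^2d\mu$. For Lipschitz $\chi$ we shall often use
\begin{equation}\label{ims}
\E(\chi f)=\int\nabla f\cdot\nabla(\chi^2f)\,d\mu+\int|\nabla\chi|^2f^2d\mu.
\end{equation}
The first Dirichlet eigenvalue of an open set $U\subset\Sigma$ is $\lambda(U)$, with $\lambda(\emptyset)=\infty$. Fix $k\ge1$, put $\Lambda=\lambda_{k+1}(\Sigma)$, and let $u_1,\dots,u_k$ be the first $k$ orthonormal eigenfunctions. Then
\begin{equation}\label{gap}
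\E(f)\ge\Lambda\Big(\|f\|^2-\sum_{i\le k}\langle f,u_i\rangle^2\Big).
\end{equation}

Write $\lambda_{k+1}(\bbS^n)=l(l+n-1)$, with $l\ge1$ an integer. Counting spherical harmonics gives $k<2\binom{n+l}{n}$. We call $k$ \emph{low} if $l\le n$ and \emph{high} otherwise. The standard bounds on binomial coefficients give
\begin{align}
&k\le4^n\quad\text{and}\quad 2k\le(22n/l)^l&&\text{if $k$ is low},\label{low}\\
&n^2k^{2/n}\le64\,\lambda_{k+1}(\bbS^n)&&\text{if $k$ is high}.\label{high}
\end{align}

If $M$ is Cartan--Hadamard, then $\exp_b^{-1}$ is $1$-Lipschitz and the Hessian of $d_b^2/2$ dominates the metric, for every $b\in M$. Moreover, each probability measure $\nu$ on $\Sigma$ has a barycentre $b$, which minimizes $\int d_b^2\,d\nu$ and satisfies $\int\exp_b^{-1}d\nu=0$.

\medskip
All our upper bounds come from the next three propositions.

\begin{prop}\label{wells}
For each $r>0$ there is a nonempty set $S\subset M$ of at most $k$ points such that $U_0=\Sigma\cap\{d_S>3r\}$ has the following properties.
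\begin{itemize}
\item[(i)] If $\operatorname{Ric}\ge-na^2$ and $ar\le1$, then $\lambda(U_0)\ge\Lambda-27n^2/r^2$.
\item[(ii)] If $M$ is Cartan--Hadamard, $k$ is low and $\Lambda r^2\ge C_0\lambda_{k+1}(\bbS^n)$, then $\lambda(U_0)\ge\Lambda/16$. Here $C_0\ge512$ is an absolute constant.
\end{itemize}
\end{prop}

\begin{prop}\label{split}
Let $M$ be Cartan--Hadamard, and for $x\in\Sigma$ put
$$w_0(x)=\inf_{s>0}s\,\mu(B(x,s))^{-1/n}.$$
Then $\Lambda\le Cn^2k^{2/n}\|w_0\|_n^{-2}$.
\end{prop}

In Euclidean space, with $\inf w_0$ in place of $\|w_0\|_n$ and a dimensional constant, this is \cite[Theorem 1.3]{cde}.

\begin{prop}\label{weighted}
Let $M$ be Cartan--Hadamard and let $w\ge0$ be a bounded Borel function on $\Sigma$. Assume that, for every $t>0$, the set $\{w\le t\}$ can be covered by balls whose radii satisfy $\sum r_i^n\le t^n$. Then $\rho(\Omega)\le C\|w\|_p$ for all $p\ge\sqrt n$.
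\end{prop}

We also need the following form of Agmon's estimate.

\begin{lemma}\label{agmon}
Let $\nu\ll\mu$ be a finite measure, $g$ a $1$-Lipschitz function and $\kappa\ge0$. Assume that $\int|\nabla f|^2d\nu\ge\kappa^2\int f^2d\nu$ for all Lipschitz $f$ vanishing on $\{g\le0\}$. Then, for $s>0$,
$$\nu(g\ge s)\le\frac{\nu(g>0)}{\cosh^2\kappa s}\le4e^{-2\kappa s}\nu(g>0).$$
\end{lemma}

\begin{proof}
Take $f=\sinh(\kappa\min(g_+,s))$. On $\{0<g<s\}$ we have $|\nabla f|^2\le\kappa^2(1+f^2)$, and $\nabla f=0$ almost everywhere else. Hence $\nu(0<g<s)\ge\sinh^2(\kappa s)\,\nu(g\ge s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wells}]
Take a maximal family of disjoint balls $B$ of radius $r$ with $\lambda(\Sigma\cap B)<\Lambda$. By the min-max principle it has at most $k$ members. Let $S$ be the set of their centres, or any one point if the family is empty. By maximality,
\begin{equation}\label{local}
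\lambda(\Sigma\cap B(z,r))\ge\Lambda\quad\text{whenever $B(z,r)$ meets $U_0$}.
\end{equation}
Put $\eta_z=(1-d_z/r)_+$ for $z\in M$.

\step1
We prove (i). Let $p=n+1$ and $\chi_z=\eta_z^p/(\int_M\eta_y^{2p}dy)^{1/2}$, so that $\int_M\chi_z^2\,dz=1$. At each $x\in\Sigma$, the H\"older and Bishop--Gromov inequalities give
$$\int_M|\nabla\chi_z|^2dz\le\frac{p^2}{r^2}\frac{\int\eta_z^{2p-2}dz}{\int\eta_z^{2p}dz}\le\frac{4p^2}{r^2}\Big(\frac{|B(x,r)|}{|B(x,r/2)|}\Big)^{1/p}\le\frac{12p^2}{r^2}.$$
Note that $12p^2\le27n^2$. For $f\in H_0^1(U_0)$, integrating \eqref{ims} in $z$ and using \eqref{local} yields
$$\Lambda\|f\|^2\le\int_M\E(\chi_zf)\,dz\le\E(f)+27n^2r^{-2}\|f\|^2.$$

\step2
Now assume the hypotheses of (ii), and suppose that $\lambda(U_0)<\Lambda/16$. Let $f\in H_0^1(U_0)$ satisfy $\|f\|=1$ and $\E(f)\le\Lambda/4$. By \eqref{local}, $\sqrt\Lambda\|\eta_zf\|\le\sqrt\Lambda/2+1/r$, so $\|\eta_zf\|\le3/4$. Thus
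\begin{equation}\label{spread}
\|d_zf\|\ge r\|(1-\eta_z)f\|\ge r/4\qquad\text{for all }z\in M.
\end{equation}

Let $m=\sum_{i\le k}u_i^2\,\mu$, a measure of mass $k$. Call an open set $V\subset U_0$ \emph{admissible} if $\lambda(V)\le\Lambda/2$. Applying \eqref{gap} and Cauchy--Schwarz to its first eigenfunction gives $m(V)\ge1/2$. Put $\delta=\Lambda/(32\log2k)$, and choose an admissible $U$ which minimizes
$$\lambda(U)+\delta\log m(U)$$
up to an error $\delta/(4k)$. Comparison with $U_0$ gives $\lambda(U)\le\Lambda/8$.

Let $\xi_1\le\xi_2\le\cdots$ be the Dirichlet eigenvalues of $U$, with orthonormal eigenfunctions $\phi_i$, and let $\nu=\phi_1^2\mu$. By \eqref{ims},
\begin{equation}\label{ground}
\E(\chi\phi_1)=\lambda(U)\int\chi^2d\nu+\int|\nabla\chi|^2d\nu.
\end{equation}

\step3
Let $g$ be $1$-Lipschitz with $\nu$-median $0$, and put $V_s=U\cap\{g>s\}$. We claim that $\lambda(V_t)>\Lambda/2$ for some $0<t\le C\log(2k)/\sqrt\Lambda$.

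Let $\tau=2/\sqrt\delta$. For $s\ge0$ let $\alpha(s)=-\log\nu(g>s)\ge\log2$. Suppose that $V_{s+\tau}$ is admissible, and put $q=m(V_{s+\tau})/m(U)\ge1/(2k)$. Use \eqref{ground} with a cut-off equal to $1$ on $\{g\le s\}$ and to $0$ on $\{g\ge s+\tau\}$. It shows that $U'=U\cap\{g<s+\tau\}$ satisfies
$$\lambda(U')\le\lambda(U)+\tfrac\delta2e^{-\alpha(s)}.$$
So $U'$ is admissible, and $m(U')\le(1-q)m(U)$. The choice of $U$ gives $q\le\frac12e^{-\alpha(s)}+\frac1{4k}$, whence
\begin{equation}\label{q}
\frac1{2k}\le q\le e^{-\alpha(s)}.
\end{equation}
Comparing $U$ with $V_{s+\tau}$ now gives
$$\lambda(V_{s+\tau})-\lambda(U)\ge\delta\big(\alpha(s)-\tfrac14\big)\ge\alpha(s)/\tau^2.$$
By \eqref{ground}, Lemma \ref{agmon} applies to $\nu$ and $g-s-\tau$, and
$$\alpha(s+4\tau)\ge\alpha(s)+6\sqrt{\alpha(s)}-\log4\ge\big(\sqrt{\alpha(s)}+1\big)^2.$$
The sets $V_s$ decrease. So if $V_{(4j+1)\tau}$ is admissible, iteration gives $\alpha(4j\tau)>j^2$, while $\alpha(4j\tau)\le\log2k$ by \eqref{q}. The claim follows with $t=(4j+1)\tau$ and $j=\lceil\sqrt{\log2k}\,\rceil$.

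\step4
Let $\mathcal V$ be the span of the $\phi_i$ with $\xi_i\le\Lambda/4$. Put $\chi=(g-t)_+$, and let $f$ maximize $\|\chi f\|$ on the unit sphere of $\mathcal V$. The projection of $\chi^2f$ on $\mathcal V$ is then $\|\chi f\|^2f$. Since $\mathcal V$ is invariant under the Dirichlet Laplacian, Step 3 and \eqref{ims} give
$$\tfrac\Lambda2\|\chi f\|^2\le\E(\chi f)\le\|\chi f\|^2\E(f)+1\le\tfrac\Lambda4\|\chi f\|^2+1.$$
Thus $\|\chi f\|\le2/\sqrt\Lambda$. Arguing likewise with $-g$, we get $\|gf\|\le C\log(2k)\Lambda^{-1/2}\|f\|$ on $\mathcal V$. The choice $f=\phi_1$ bounds the $\nu$-mean of $g$ in the same way. Therefore every $1$-Lipschitz $g$ of $\nu$-\emph{mean} zero satisfies
\begin{equation}\label{conc}
\|gf\|\le T\|f\|\quad(f\in\mathcal V),\qquad T=C_1\log(2k)/\sqrt\Lambda,
\end{equation}
where the absolute constant $C_1$ does not depend on $C_0$.

\step5
We show that $U$ has too many small eigenvalues. Let $N(s)=\#\{i:\xi_i\le s\}$. Let $b$ be the barycentre of $\nu$, $X=\exp_b^{-1}$, and $X_{ij}=\int X\phi_i\phi_j\,d\mu\in T_bM$. Applying \eqref{ims} to the components of $X$ gives
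$$\sum_j(\xi_j-\xi_i)|X_{ij}|^2=\int|\nabla X|^2\phi_i^2\,d\mu\le n.$$
Put $\gamma=32n/r^2$. For $\Lambda/8\le s\le\Lambda/4-\gamma$, write $N=N(s)\ge1$ and $N'=N(s+\gamma)$, and sum over $i\le N$. The terms with $j\le N$ cancel and the others are nonnegative, so
$$\sum_{i\le N,\ j>N'}|X_{ij}|^2\le Nr^2/32.$$
On the other hand $W=\sum_{i\le N}\|X\phi_i\|^2\ge Nr^2/16$ by \eqref{spread}. Let $K_y=\sum_{i\le N}\phi_i(y)\phi_i\in\mathcal V$, and define $K_y'$ similarly with $N'$. By \eqref{conc},
\begin{align*}
\frac W2\le\sum_{i\le N,\ j\le N'}|X_{ij}|^2&=\iint\langle X,X(y)\rangle K_yK'_y\,d\mu\,d\mu(y)\\
&\le T\int|X(y)|\,\|K_y\|\,\|K_y'\|\,d\mu(y)\le T\sqrt{WN'}.
\end{align*}
Put $\beta=22n/l\ge22$. From \eqref{low} and $\Lambda r^2\ge C_0nl$ we obtain
$$\frac{N'}N\ge\frac{r^2}{64T^2}\ge\frac{C_0\,\beta}{22\cdot64\,C_1^2\log^2\beta}\ge\sqrt\beta,$$
provided the absolute constant $C_0$ is large enough. As $\Lambda/(8\gamma)\ge2l$, this can be iterated $2l$ times, giving $N(\Lambda/4)\ge\beta^l\ge2k$. But $N(\Lambda/4)\le k$ by the min-max principle. This contradiction proves (ii).
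\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Put $L=\|w_0\|_n>0$, $A_*=1/(64\sqrt k)$ and $r=\frac L3(A_*/2)^{2/n}$, so that $r\ge cLk^{-1/n}$.

\step1
We first replace $\mu$ by a measure which does not concentrate. The function
$$w_r(x)=\inf_{s>0}(s+r)\mu(B(x,s))^{-1/n}\ge w_0(x)$$
satisfies $w_r(y)\le(1+d(x,y)/r)\,w_r(x)$. Hence $G=(w_r/\|w_r\|_n)^{n/2}$ has $\|G\|=1$ and $\E(G)\le n^2/(4r^2)$. Let $\nu=G^2\mu$. If $x\in B(z,s)$ then $B(z,s)\subset B(x,2s)$, so $w_r(x)^n\le(2s+r)^n/\mu(B(z,s))$. Thus
\begin{equation}\label{frost}
\nu(B(z,s))\le(3s/L)^n\qquad(z\in M,\ s\ge r).
\end{equation}

\step2
We construct finite families $\mathcal F_j$ of positive smooth functions on $\Sigma$ such that $\int\phi^2d\nu=1$ for each member $\phi$, and $\Av\phi^2\equiv1$. Here $\Av$ is the arithmetic mean over the family.

Fix $\varepsilon>0$ with $\varepsilon L\le1$ and $4\varepsilon\operatorname{diam}\Sigma\le1$, and start from $\mathcal F_0=\{1\}$. Given $\phi\in\mathcal F_j$, let $b$ be the barycentre of $\phi^2\nu$, and let $X_1,\dots,X_{n+1}$ be orthonormal components of $\exp_b^{-1}$. On $\Sigma$ we have $\varepsilon d_b\le1/2$. To form $\mathcal F_{j+1}$, replace each $\phi$ by the $2(n+1)$ functions $\phi\sqrt{1\pm\varepsilon X_i}$. Both normalizations are preserved.

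The squares of the factors $\sqrt{1\pm\varepsilon X_i}$ have mean $1$, so the cross terms cancel when we average $|\nabla\phi|^2$. Each factor has squared gradient at most $\varepsilon^2/2$. Hence, pointwise,
\begin{equation}\label{energy}
\Av_{\mathcal F_j}|\nabla\phi|^2\le j\varepsilon^2/2.
\end{equation}

Let $A_j=\Av_{\mathcal F_j}\int\phi\,d\nu$. We have $\frac12(\sqrt{1+u}+\sqrt{1-u})\le1-u^2/8$ and $\int_{B(b,s)}\phi\,d\nu\le\nu(B(b,s))^{1/2}$. So \eqref{frost} gives, for $s\ge r$,
$$A_j-A_{j+1}\ge\frac{\varepsilon^2}{8(n+1)}\Av\int d_b^2\,\phi\,d\nu\ge\frac{\varepsilon^2s^2}{8(n+1)}\Big(A_j-(3s/L)^{n/2}\Big).$$
As long as $A_j\ge A_*$ we may take $s=\frac L3(A_j/2)^{2/n}$. Then $A_{j+1}\le A_j(1-c\varepsilon^2L^2A_j^{4/n}/n)$, and consequently
$$A_{j+1}^{-4/n}\ge A_j^{-4/n}+4c\,\varepsilon^2L^2/n^2.$$
It follows that $A_j<A_*$ for some $j$ with $j\varepsilon^2\le Cn^2k^{2/n}/L^2$. We fix this $j$.

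\step3
The functions $v_i=u_i/G$ are orthonormal in $L^2(\nu)$. Put $T=4\sqrt k$, and write each $\phi\in\mathcal F_j$ as $\phi1_{\phi\le T}+\phi1_{\phi>T}$. Apply Bessel's inequality to the first part, and Cauchy--Schwarz with $\nu(\phi>T)\le T^{-2}$ to the second:
$$\sum_{i\le k}\langle G\phi,u_i\rangle^2\le2T\int\phi\,d\nu+\frac2{T^2}\sum_{i\le k}\int\phi^2v_i^2\,d\nu.$$
The mean of the right side is at most $2TA_*+2k/T^2=1/4$. By \eqref{gap}, \eqref{energy} and $\Av\phi^2\equiv1$,
\[\tfrac34\Lambda\le\Av\E(G\phi)\le\E(G)+j\varepsilon^2/2\le Cn^2k^{2/n}/L^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{weighted}]
Let $dv$ be the uniform probability measure on each unit tangent sphere of $M$. Since $\exp_y^{-1}$ is $1$-Lipschitz and a cap of angle $\alpha\le\pi/2$ has measure at most $\sin^n\alpha$,
\begin{equation}\label{visual}
dv\{\text{rays from $y$ which meet }B(z,s)\}\le\big(s/d(y,z)\big)^n.
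\end{equation}
Fix $t>e\|w\|_p$. Cover $\{w\le t\}$ by balls $B(z_i,r_i)$ meeting $\Sigma$, with $\sum r_i^n\le t^n$. Let $K$ be a closed ball containing $\Omega$ and all the $z_i$.

\step1
We approximate $\Omega$ by a set of bounded mean curvature; see \cite{maggi} for the facts used about the perimeter $P$. Put $h=(n-1)/(2et)$, and let $E$ minimize $P(E)+h|\Omega\setminus E|$ among subsets of $K$. Comparison with $\Omega$ gives
$$P(E)\le|\Sigma|,\qquad|\Omega\setminus E|\le|\Sigma|/h.$$
Let $z\in K$, $\eta>0$ and $\varrho=(d_z^2+\eta)^{1/2}$. For $1\le j\le n$ put $Z_j=\varrho^{-j}\nabla(d_z^2/2)$. Then $|Z_j|\le\varrho^{1-j}$, and the divergence of $Z_j$ along any $m$-plane is at least $(m-j)\varrho^{-j}$.

The flow of $-Z_j$ maps the convex set $K$ into itself. In time $s$ it changes $E$ by a set of volume at most $s\int_{\partial^*E}|Z_j|+o(s)$. Minimality and the first variation of perimeter therefore give
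$$(n-j)\int_{\partial^*E}\varrho^{-j}\le h\int_{\partial^*E}\varrho^{1-j}.$$
The divergence theorem for $Z_n$ gives $\int_E\varrho^{-n}\le\int_{\partial^*E}\varrho^{1-n}$. Combining these inequalities for $j=n-1,\dots,1$ and letting $\eta\to0$, we get
\begin{equation}\label{riesz}
\int_Ed_z^{-n}\le\frac{h^{n-1}}{(n-1)!}|\Sigma|\le(2t)^{1-n}|\Sigma|.
\end{equation}

\step2
An inward unit vector $v$ at $y\in\Sigma$, at angle $\vartheta$ from the normal, determines a chord of $\Omega$. Let $\ell$ be its length and $x$ its other endpoint. The measure $dQ=\cos\vartheta\,dv\,dy$ is invariant under reversal of chords.

Fix $y$ with $w(y)>0$, and cover $\{w\le w(y)\}$ as in the hypothesis. These balls have radius at most $w(y)$. So for $s\ge2w(y)$, \eqref{visual} gives
$$dv\{w(x)\le w(y),\ \ell>s\}\le(2w(y)/s)^n.$$
Integrating in $s$ yields $\int\ell\,1_{w(x)\le w(y)}\,dv\le4w(y)$. Orienting each chord from the endpoint where $w$ is larger, we obtain
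\begin{equation}\label{chords}
\int_{w(x)>t}\ell\,dQ\le8|\Sigma|\int_{w>t}w\,d\mu\le8te^{-p}|\Sigma|.
\end{equation}

\step3
The unit tangent bundle of $\Omega$ has measure $|\Omega|$. For $(q,v)$ in this bundle, let $x$ be the first point of $\Sigma$ on the corresponding ray. The pairs with $q\notin E$ have measure at most $|\Sigma|/h$. Those with $q\in E$ and $w(x)\le t$ have measure at most $\sum r_i^n\int_Ed_{z_i}^{-n}$, by \eqref{visual}. By Santal\'o's formula, the measure of those with $w(x)>t$ is the left side of \eqref{chords}. With \eqref{riesz}, this gives
\[\frac{|\Omega|}{|\Sigma|}\le\Big(\frac{2e}{n-1}+2^{1-n}+8e^{-\sqrt n}\Big)t\le\frac{Ct}{n+1}.\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{eucl}--\ref{CH} and comments}

We need two more lemmas, which are proved in the last section. The first provides all our examples.

\begin{lemma}\label{tubes}
Let $D$ be a domain with connected boundary in $\R^{n+1}$ or $\bbH^{n+1}$, and let $b_1,\dots,b_k\in D$. Assume that each point of $\partial D$ is joined to some $b_i$ by a path in $\overline D$ of length less than $r$. For all $\kappa,\varepsilon>0$ there is a domain $\Omega$, with boundary $\Sigma$, such that $\lambda_{k+1}(\Sigma)>\kappa^2-\varepsilon$ and
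$$\big||\Omega|-|D|\big|<\varepsilon,\qquad\big||\Sigma|-\cosh^2(\kappa r)|\partial D|\big|<\varepsilon.$$
\end{lemma}

\begin{lemma}\label{hull}
One has $\max(1,k^{1/n}/9)\le R_k\le k^{1/n}$, and $R_k^n/k\to\omega_n/(\theta_n\sigma_n)$ as $k\to\infty$.
\end{lemma}

We keep the notation $\Lambda=\lambda_{k+1}(\Sigma)$, and may assume $\Lambda>0$.

\begin{proof}[Proof of Theorem \ref{ricci}]
Define $R$ by $\sigma_nR^n=I_0(\Omega)|\Omega|^{n/(n+1)}=|\Sigma|/J$. Small balls show that $I_0(\Omega)$ is at most the Euclidean constant, so $\omega_{n+1}R^{n+1}\le|\Omega|$. Put
$$r=\tfrac14\min\big(1/a,\ Rk^{-1/n}/4\big),$$
and take $S$ from Proposition \ref{wells}.

As in \cite[proof of Proposition 2.1]{ceg}, remove from $\Omega$ the balls of radius $4r$ centred on $S$. By Bishop's inequality their boundaries have total area at most $k\sigma_n(4r\sinh1)^n\le\sigma_nR^n/10$, and their total volume is at most $|\Omega|/10$. The boundary of what remains has area at least $\frac9{10}\sigma_nR^n$, by the definition of $I_0(\Omega)$. Hence $\mu(d_S\ge4r)\ge1/(2J)$. Lemma \ref{agmon} with $g=d_S-3r$ now gives
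\begin{equation}\label{outside}
\lambda(U_0)\le\frac{\log^2(8J)}{4r^2}.
\end{equation}
By Proposition \ref{wells}(i), $\Lambda\le(108n^2+\log^2(8J))/(4r^2)$, which implies the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eucl}]
We estimate $\lambda^*_{k+1}(J)$ for $k\ge1$. If $k$ is high, the upper bound follows from the preceding proof with $a=0$, and from \eqref{high}. If $k$ is low, the radius $r$ used there is at least $R(\Omega)/64$. Either $\Lambda r^2<C_0\lambda_{k+1}(\bbS^n)$, or Proposition \ref{wells}(ii) and \eqref{outside} give $\Lambda r^2\le4\log^2(8J)$. The upper bound holds in both cases.

For the lower bound we show that
\begin{equation}\label{lower}
\lambda_{k+1}^*(J)\ge\tfrac14R_k^2\log^2(JR_k^n/k)\qquad\text{if }J>k/R_k^n.
\end{equation}
Take $k$ unit balls whose hull has almost maximal volume. Translate the components of the hull, with their balls, so that a highest point of each is a lowest point of the next. Then enlarge the radii slightly and generically, so that the spheres meet transversally. The new hull has a connected Lipschitz boundary.

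Rounding its edges from outside gives a domain $D$ to which Lemma \ref{tubes} applies. Up to arbitrarily small errors, $r=1$, $R(D)\ge R_k$ and $|\partial D|\le k\sigma_n$. Choose $\kappa>0$ with $e^{2\kappa}=JR_k^n/k$. Since $\cosh^2\kappa<e^{2\kappa}$, the resulting domains satisfy $J(\Omega)\le J$, and \eqref{lower} follows.

The ball gives $\lambda_{k+1}^*(J)\ge\lambda_{k+1}(\bbS^n)$, so it remains to see that $\lambda_{k+1}^*(J)\ge ck^{2/n}\log^2J$. If $k$ is low, use $k^{2/n}\le16$ and $\lambda_{k+1}^*(J)\ge\lambda_2^*(J)\ge\frac14\log^2J$. If $J\ge81^n$, use \eqref{lower} and $R_k\ge k^{1/n}/9$. If $k$ is high and $J<81^n$, use the ball and \eqref{high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{lower} and Lemma \ref{hull}, only the upper bound in the first assertion remains to be proved. Fix $0<\eta<1/8$. Below, implied constants depend only on $n$ and $\eta$, and $o(1)$ refers to $J\to\infty$, uniformly in $k$ and $\Omega$.

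Put $s=(1-4\eta)/R_k$ and $r=\eta s$, so that $k^{-1/n}/2\le s\le1$. Suppose that $R(\Omega)=1$, $J(\Omega)\le J$ and
$$2s\sqrt\Lambda\ge(1+\eta)\log J.$$
It suffices to reach a contradiction for large $J$. Take $S$ from Proposition \ref{wells}(i). Then $2s\sqrt{\lambda(U_0)}\ge(1+\eta/2)\log J$ for large $J$. By Lemma \ref{agmon}, the set $\Sigma'=\Sigma\cap\{d_S\ge s+3r\}$ has area at most $4\sigma_nJ^{-\eta/2}=o(1)$.

We close up $\Sigma\setminus\Sigma'$ by a Federer--Fleming type argument. Tile $\R^{n+1}$ by closed cubes of diameter $r$. Call a cube \emph{far} if $d_S\ge s+3r$ on it. The other cubes lie in $\{d_S\le s+4r\}$. Let $F$ be the union of the cubes of which $\Omega$ fills at least half.

If a face of $\partial F$ separates two far cubes, then $\Omega$ fills between $1/4$ and $3/4$ of their union. By the relative isoperimetric inequality, the area of $\Sigma'$ in this union is at least a constant times $r^n$. So there are $O(|\Sigma'|r^{-n})=o(1)k$ such faces. Adding one centre to $S$ for each of them, we obtain $k'$ balls of radius $s+4r$, with $k\le k'\le(1+o(1))k$, which cover $\partial F$ and all cubes that are not far. Their hull contains $F$.

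In each far cube $Q\not\subset F$, the relative isoperimetric inequality gives $|\Omega\cap Q|=O(r|\Sigma'\cap Q|)$. Thus the hull contains all of $\Omega$ except for a volume $o(1)$, and
$$1-o(1)\le(s+4r)R_{k'}=(1-16\eta^2)R_{k'}/R_k.$$
For bounded $k$ we have $k'=k$ when $J$ is large, and $R_k/k^{1/n}$ has a positive limit by Lemma \ref{hull}. So $R_{k'}/R_k\to1$ uniformly in $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CH}]
Suppose first that $k$ is high. Each $x$ with $6w_0(x)\le t$ is the centre of a ball $B$ of radius $s$ with $(5s)^n\le t^n\mu(B)$. By Vitali's $5r$-covering lemma, $w=6w_0$ satisfies the hypothesis of Proposition \ref{weighted}. Hence $\rho(\Omega)\le C\|w_0\|_n$, and we conclude by Proposition \ref{split} and \eqref{high}.

If $k$ is low, define $r$ by $\Lambda r^2=C_0\lambda_{k+1}(\bbS^n)$ and take $S$ from Proposition \ref{wells}(ii). Put $g=(d_S-3r)_+$ and $p=2\sqrt n$. The test function $g^{p/2}\in H^1_0(U_0)$ gives
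$$\tfrac\Lambda{16}\|g\|_p^p\le n\|g\|_p^{p-2}.$$
So $\|g\|_p\le r$ and $\|d_S\|_p\le4r$. As $k\le4^n$, Proposition \ref{weighted} applies to $w=8d_S$. It gives $\rho(\Omega)\le Cr$, which is the required bound.

The optimality of the exponent is shown by the next example.
\end{proof}

\begin{exa}\label{hyper}
There are domains $\Omega_T\subset\bbH^{n+1}$, with boundaries $\Sigma_T$, such that $I(\Omega_T)\to\infty$ as $T\to\infty$ and
$$\lambda_2(\Sigma_T)|\Sigma_T|^{2/n}\ge c_n\frac{I(\Omega_T)^{2+2/n}}{\log^2I(\Omega_T)}.$$
In particular, \eqref{cegCH} fails without its first term, whatever $B_n$ is.
\end{exa}

To see this, apply Lemma \ref{tubes} to a ball of radius $T$ and its centre, with $r=2T$, $\kappa=1/T$ and $\varepsilon=1/(2T^2)$. Then $\lambda_2(\Sigma_T)\ge1/(2T^2)$. Both $|\Omega_T|$ and $|\Sigma_T|$ are comparable to $e^{nT}$. So $|\Sigma_T|^{2/n}$ and $I(\Omega_T)^{2+2/n}$ are both comparable to $e^{2T}$.

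\section{Proof of Lemmas \ref{tubes} and \ref{hull}}

\begin{proof}[Proof of Lemma \ref{tubes}]
We join $\partial D$ to small hubs near the $b_i$ by many thin tubes, whose profile is the case of equality in Lemma \ref{agmon}. For $0\le t\le r$ put
$$m(t)=\frac{\kappa\sinh(\kappa r)\cosh(\kappa r)}{\cosh^2(\kappa t)},\qquad|u|_*^2=\int_0^ru^2m\,dt+u(r)^2.$$
Then $|1|_*=\cosh\kappa r$. The function $v=\sinh\kappa t$ is positive on $(0,r]$ and satisfies $(mv')'=-\kappa^2mv$ and $m(r)v'(r)=\kappa^2v(r)$. It is therefore a ground state: $\int u'^2m\ge\kappa^2|u|_*^2$ whenever $u(0)=0$. For general $u\in H^1(0,r)$ we deduce
\begin{equation}\label{oned}
|u|_*\le\frac1\kappa\Big(\int_0^ru'^2m\,dt\Big)^{1/2}+|u(0)|\cosh\kappa r.
\end{equation}

\step1
We first build an abstract manifold. By \cite[Theorem 1.4]{cde} there is a closed connected hypersurface $H\subset\R^{n+1}$ with $|H|=\varepsilon/(2k)$ and $\lambda_2(H)$ as large as we wish. Using a homothety and normal coordinates, embed copies $H_1,\dots,H_k$ in disjoint tiny balls near $b_1,\dots,b_k$. These \emph{hubs} keep the metric of $H$, so their embeddings decrease lengths.

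The manifold $X=\partial D\sqcup H_1\sqcup\dots\sqcup H_k$ bounds a domain $D'\subset D$. If the copies are small enough, then $|D\setminus D'|<\varepsilon/2$ and there is $r'<r$ with the following property. Each $x\in\partial D$ is joined to every point of some hub $H_{i(x)}$ by a path in $\overline{D'}$ of length less than $r'$.

For large $N$ choose points $x_1,\dots,x_N\in\partial D$ and $y_1,\dots,y_N\in H$ which become equidistributed as $N\to\infty$ and are $4\delta$-separated, where $\delta$ is a fixed multiple of $N^{-1/n}$. (Use grids in volume-preserving charts.) After changing the metric of $X$ by a factor $1+o(1)$, the balls of radius $\delta$ about these points are flat.

Take $N$ tubes $[0,r]\times\bbS^{n-1}$ with metric $dt^2+\varrho(t)^2g_{\bbS^{n-1}}$, where
$$\sigma_{n-1}\varrho(t)^{n-1}=|\partial D|\,m(t)/N.$$
Note that $\varrho$ is of order $N^{-1/(n-1)}=o(\delta)$. For each $j$, remove the ball of radius $\varrho(r)$ about $x_j$ and the ball of radius $\varrho(0)$ about the copy of $y_j$ in $H_{i(x_j)}$, and glue in the $j$-th tube. Delete the hubs which receive no tube; along a subsequence they do not depend on $N$. We obtain a closed connected manifold $Y_N$ with a continuous metric. Its volume tends to $\cosh^2(\kappa r)|\partial D|$ plus at most $\varepsilon/2$.

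\step2
We show that $\liminf\lambda_{k+1}(Y_N)>\kappa^2-\varepsilon$ if $\lambda_2(H)$ is large enough. Suppose that $\lambda_{k+1}(Y_N)\to\lambda\le\kappa^2$ along a subsequence. Choose $f_N$ of unit $L^2$ norm on $Y_N$, with energy at most $\lambda_{k+1}(Y_N)$ and integral zero on each perforated hub.

Extend $f_N$ harmonically from the perforated $X$ into the holes. These extensions are bounded in $H^1(X)$, by the scale-invariant extension estimate from an annulus to the ball it surrounds. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $f$. The volume of the holes tends to zero, so $f$ has energy at most $\lambda$ and mean zero on each hub. Hence
$$\beta:=\sum_i\int_{H_i}f^2\le\kappa^2/\lambda_2(H).$$

Let $u_j(t)$ be the mean of $f_N$ over the cross-section $\{t\}\times\bbS^{n-1}$ of the $j$-th tube. Radial integration gives
$$\Big|u_j(r)-\frac1{|B(x_j,\delta)|}\int_{B(x_j,\delta)}f_N\Big|^2\le O\big(N^{\frac{n-2}{n-1}}\log N\big)\int_{B(x_j,\delta)}|\nabla f_N|^2,$$
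where the balls are those of $X$. The factor on the right is $o(N)$. The same estimate holds at the other end of the tube.

The quadratic mean over $j$ of the averages on the balls of radius $\delta$ is a seminorm bounded by a fixed multiple of the $L^2$ norm. By equidistribution it converges to the normalized $L^2$ norm, first for continuous functions and then on all of $L^2$. Consequently,
$$\frac{|\partial D|}N\sum_ju_j(r)^2\to\int_{\partial D}f^2,\qquad\limsup\frac1N\sum_ju_j(0)^2\le\frac\beta{|H|}.$$
By the Poincar\'e inequality on the cross-sections, replacing $f_N$ by $u_j$ on the tubes changes it by $o(1)$ in $L^2$. So \eqref{oned} and the triangle inequality give
$$1-\beta=\lim\frac{|\partial D|}N\sum_j|u_j|_*^2\le\bigg(\frac{\sqrt\lambda}\kappa+\cosh(\kappa r)\sqrt{\frac{\beta|\partial D|}{|H|}}\bigg)^2.$$
As $|H|$ is fixed and $\beta\to0$ when $\lambda_2(H)\to\infty$, the claim follows. The gluing isometries played no role in this argument.

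\step3
We now embed $Y_N$. Since $n+1\ge3$, the $N$ pairs of points can be joined through $D'$ by disjoint smooth embedded arcs of length less than $r'$, which end in geodesic segments normal to $X$.

Map the perforated $X$ by the inclusion. At each end of a tube, map a portion of length $O(\varrho)$ radially into the removed ball, at unit speed. When the radius has decreased to a small $\eta>0$, bend this portion smoothly into the normal direction. The rest of the tube is longer than $r'$. Let it follow the arc at speed at most $1$, with cross-sections of size $O(\eta)$, the gluing isometries being chosen to fit. If $\eta$ is small enough in terms of $N$, we obtain a smooth embedding $\Phi$ which expands lengths by at most $1+o(1)$ and bounds a domain of volume $|D'|+o(1)$.

Choose a smooth metric $g$ on $Y_N$, within a factor $1+o(1)$ of the given one, for which $\Phi$ is strictly short. The Nash--Kuiper theorem (\cite{kuiper}, \cite[\S2.4.9]{gromov}) states that a strictly short embedding of a closed manifold into a Riemannian manifold of larger dimension is a uniform limit of isometric $C^1$ embeddings. Take one of these, and approximate it in $C^1$ by a smooth embedding with image $\Sigma$.

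The volume and eigenvalues of $\Sigma$ are within a factor $1+o(1)$ of those of $Y_N$. The new embedding is homotopic to $\Phi$ inside an arbitrarily thin neighbourhood of $\Phi(Y_N)$, so the two enclosed domains agree outside this neighbourhood. For large $N$, the domain $\Omega$ bounded by $\Sigma$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hull}]
A hull of $k$ unit balls has perimeter at most $k\sigma_n$, so $1\le R_k\le k^{1/n}$. Comparing volumes in a shell shows that a maximal $1$-separated subset of a sphere of radius $T\ge1$ has at most $2(n+1)(2T+1)^n\le(9T)^n$ points. This gives $R_k\ge k^{1/n}/9$. Cutting the sphere into almost flat pieces, one covers it by $(1+o(1))\theta_n\sigma_nT^n/\omega_n$ unit balls as $T\to\infty$. Hence $\liminf R_k^n/k\ge\omega_n/(\theta_n\sigma_n)$.

For the converse, let $F_k$ be almost optimal hulls, rescaled to have volume $1$. Their perimeters are bounded, and $\partial F_k$ is covered by $k$ balls of radius $r_k$, comparable to $k^{-1/n}$. We must prove
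\begin{equation}\label{liminf}
\liminf k\,\omega_nr_k^n\ge\theta_nI(B),
\end{equation}
where $B$ is a ball. Implied constants now depend only on $n$.

\step1
Suppose that all the $F_k$ lie in one bounded set. Pass to a subsequence which realizes the lower limit, and along which $F_k\to F$ in $L^1$. We may also assume that the measures giving mass $\omega_nr_k^n$ to each centre converge weakly to a measure $\tau$.

Let $x\in\partial^*F$. Let $Q$ be a closed cube of side $s$ centred at $x$, with a face orthogonal to the normal at $x$. Fix $\varepsilon,\delta\in(0,1)$. By De Giorgi's theorem the blow-up of $F$ at $x$ is a half-space. So for small $s$ and then large $k$, all but a fraction $\varepsilon$ of the normal segments in $Q$ meet $\partial F_k$. The projections of the balls meeting $Q$ thus cover the face, apart from an exceptional set of area at most $\varepsilon s^n$.

Multiply their radii by $1+\delta$. If a point of the face is still uncovered, its $\delta r_k$-neighbourhood in the face lies in the exceptional set. Such points can therefore be covered by $O(\varepsilon s^n(\delta r_k)^{-n})$ more balls. A covering of the face extends periodically to $\R^n$, so
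$$(1+\delta)^n\big(\tau(Q)+O(\varepsilon\delta^{-n})s^n\big)\ge\theta_ns^n.$$
Thus $\liminf_{s\to0}\tau(Q)/s^n\ge\theta_n$, while $P(F;Q)/s^n\to1$. Differentiation of measures gives
$$\tau(\R^{n+1})\ge\theta_nP(F)\ge\theta_nI(B)|F|^{n/(n+1)},$$
which is \eqref{liminf}. Here we used only the perimeter bound and the covering of $\partial F_k$.

\step2
In general, the $r_k$-neighbourhood of $F_k$ has volume at most $2$ for large $k$. Fix $T\ge1$. By averaging over translations, there is a cubical grid of mesh $T$ such that the part of this neighbourhood within $3r_k$ of the walls has volume $O(r_k/T)$. The part of $F_k$ within $2r_k$ of the walls is then covered by $O(k/T)$ balls of radius $r_k$. Use these instead of the original balls that meet the walls, and cut $F_k$ along the walls.

The pieces have total perimeter $O(1)$, and covering their boundaries separately takes at most $k(1+O(1/T))$ balls in all. By the isoperimetric inequality, the pieces of volume less than $1/T$ have total volume $O(T^{-1/(n+1)})$. Discard them. At most $T$ pieces remain, and they can be translated to disjoint positions in a bounded set independent of $k$. Applying Step 1 to their union and letting $T\to\infty$ proves \eqref{liminf}.
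\end{proof}

\begin{thebibliography}{99}

\bibitem{agmon} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Math. Notes 29, Princeton Univ. Press, 1982.

\bibitem{chavel} I. Chavel, On A. Hurwitz' method in isoperimetric inequalities, \emph{Proc. Amer. Math. Soc.} 71 (1978), 275--279.

\bibitem{cgy} F. R. K. Chung, A. Grigor'yan and S.-T. Yau, Upper bounds for eigenvalues of the discrete and continuous Laplace operators, \emph{Adv. Math.} 117 (1996), 165--178.

\bibitem{cde} B. Colbois, E. B. Dryden and A. El Soufi, Bounding the eigenvalues of the Laplace--Beltrami operator on compact submanifolds, \emph{Bull. Lond. Math. Soc.} 42 (2010), 96--108; numbering as in arXiv:0909.5346.

\bibitem{ceg} B. Colbois, A. El Soufi and A. Girouard, Isoperimetric control of the spectrum of a compact hypersurface, \emph{J. Reine Angew. Math.} 683 (2013), 49--65; numbering as in arXiv:1007.0826.

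\bibitem{cp} B. Colbois and L. Provenzano, Conformal upper bounds for the eigenvalues of the $p$-Laplacian, arXiv:2010.06172.

\bibitem{croke} C. B. Croke, A sharp four dimensional isoperimetric inequality, \emph{Comment. Math. Helv.} 59 (1984), 187--192.

\bibitem{eldan} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem{fx} F. Fang and C. Xia, Isoperimetric bounds for lower order eigenvalues, arXiv:2110.01869.

\bibitem{gromov} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{gm} M. Gromov and V. D. Milman, A topological application of the isoperimetric inequality, \emph{Amer. J. Math.} 105 (1983), 843--854.

\bibitem{hs} E. M. Harrell and J. Stubbe, On trace identities and universal eigenvalue estimates for some partial differential operators, \emph{Trans. Amer. Math. Soc.} 349 (1997), 1797--1809.

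\bibitem{ker} R. Kershner, The number of circles covering a set, \emph{Amer. J. Math.} 61 (1939), 665--671.

\bibitem{khr} A. Khrabustovskyi, Homogenization of spectral problem on Riemannian manifold consisting of two domains connected by many tubes, arXiv:1011.3931.

\bibitem{kuiper} N. H. Kuiper, On $C^1$-isometric imbeddings I, II, \emph{Indag. Math.} 17 (1955), 545--556, 683--689.

\bibitem{maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge Univ. Press, 2012.

\bibitem{reilly} R. C. Reilly, On the first eigenvalue of the Laplacian for compact submanifolds of Euclidean space, \emph{Comment. Math. Helv.} 52 (1977), 525--533.

\bibitem{wx} Q. Wang and C. Xia, Isoperimetric bounds for the first eigenvalue of the Laplacian, \emph{Z. Angew. Math. Phys.} 61 (2010), 171--175.

\end{thebibliography}

\end{document}
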